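\documentclass[a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\argmax}{argmax}
\DeclareMathOperator{\Real}{Re}
\newcommand{\cbf}{\mathbf{c}}
\newcommand{\rbf}{\mathbf{r}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\NPPP}{\mathrm{NP}^{\mathrm{PP}}}

\begin{document}

\title{An Almost Optimal Approximation Scheme for the Stochastic
  Bilevel Continuous Knapsack Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study the bilevel continuous knapsack problem in which the leader
  sets the capacity knowing only the distributions of the follower's
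  $n$ independent item values. Buchheim, Henke, and Irmai proved that
  the problem is \#P-hard and approximated it with additive
  error~$\eps D$ in pseudo-polynomial time $\Oh(n^4A^2/\eps)$, where
  $A$ is the total item size and $D$ is the sum of the absolute item
  values of the leader. Under the same assumptions, we obtain this
  error deterministically in time
  $n\,\eps^{-1-1/t}\log^{\Oh(t)}(nA/\eps)$, for every
  $t\in\mathbb{N}$. This is optimal up to lower-order factors: we show
  that every deterministic algorithm needs $\Omega(n/\eps)$ queries to
  the distributions. A second scheme runs in time
  $\Oh(n^3\eps^{-1}\log^3(n/\eps))$, regardless of the item
  sizes. Finally, we prove that the exact problem with uniform
  distributions is $\NPPP$-complete.

  Keywords: bilevel optimization, stochastic optimization,
  approximation schemes, complexity
\end{abstract}

\section{Introduction}

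In a bilevel optimization problem, a \emph{leader} commits to a
decision, and a \emph{follower} answers by solving an optimization
problem of his own. The leader has to anticipate this answer, although
she rarely knows the follower's data exactly; see~\cite{survey} for a
survey of the resulting models. The bilevel continuous knapsack problem
is well suited for studying the cost of such uncertainty, because its
certain version is solved by sorting~\cite{Dempeetal}. Robust versions
are classified in~\cite{robust}.

The stochastic version was investigated by Buchheim, Henke, and
Irmai~\cite{BHI}. The leader buys a capacity~$b$ at a unit
price~$\delta$. The follower fills it with fractions of $n$ items of
sizes~$a$, guided by a random vector~$\cbf$ of item values, and the
leader evaluates the packing by her own values~$d$:
\begin{equation}\tag{SP}\label{SP}
\begin{aligned}
  \max\quad & \hat f(b):=\Ex\big(d^\top x^\cbf(b)\big)-\delta b\\
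  \text{s.t.}\quad & b\in[b^-,b^+]\\
  & x^\cbf(b)\in\argmax\{\cbf^\top x\mid a^\top x\le b,\ x\in[0,1]^n\}\;.
\end{aligned}
\end{equation}
Throughout, the components of~$\cbf$ are independent. We write
$A:=\sum_i a_i$ and $D:=\sum_i|d_i|$, so that $D$ is the length of the
range of $d^\top x$ over~$[0,1]^n$. A feasible capacity is
\emph{$\eps D$-optimal} if its objective value is within~$\eps D$ of
the optimum.

It is shown in~\cite{BHI} that~\eqref{SP} is \#P-hard for uniform
distributions and cannot be approximated efficiently within any
factor unless P\,$=$\,NP. The most general algorithm given there
accesses the distributions through oracles and finds an
$\eps D$-optimal capacity in time $\Oh(n^4A^2/\eps)$, which is
exponential in the encoding length of the sizes. We are not aware of a
later improvement. Plain sampling avoids the dependence on~$A$, but it
is randomized and uses on the order of $n/\eps^2$ oracle calls.

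Closely related is the problem of counting knapsack solutions, which
has a deterministic approximation scheme~\cite{GKMSVV}, as does its
extension to sums of independent random variables~\cite{LiShi}. Jin,
Park, and Saha~\cite{JPS} recently reached deterministic time
$\tilde\Oh(n^{2.4}/\eps^{1.4})$. Chen, Ma, Mao, and Zhang~\cite{CMMZ}
reached randomized time $\Oh(n+\eps^{-1-\gamma})$ for every
fixed~$\gamma>0$. These algorithms estimate one probability for one
sum of independent variables. In~\eqref{SP}, the set of items that
precede a given item depends on the random value of that item.
Discretizing this value leads to about $1/\eps$ different sums, so a
direct application costs at least~$\eps^{-2}$. Moreover, all
capacities have to be compared.

\subsection{Outline and Overview of Results}

Section~\ref{sec:prelim} fixes the model and expresses the leader's
objective through distribution functions. In Section~\ref{sec:hard},
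we determine the complexity of the exact problem with uniform
distributions: it is $\NPPP$-complete, even if only two items matter to
the leader. We also show that a deterministic algorithm needs
$\Omega(n/\eps)$ oracle calls to find an $\eps D$-optimal capacity.

Section~\ref{sec:disc} discretizes the follower's order using only
$\Oh(n\eps^{-1}\log A)$ oracle calls. It then splits the objective into
levels such that a level consisting of many terms has small total mass.
Each term of such a level can thus be computed with low accuracy, as in
multilevel Monte Carlo methods~\cite{Giles}. This avoids the
factor~$\eps^{-2}$.

In Section~\ref{sec:schemes}, we derive two deterministic schemes. The
first runs in time $\Oh(n^3\eps^{-1}\log^3(n/\eps))$ for arbitrary
sizes. The second is our main result, Theorem~\ref{thm:main}. For every
$t\in\mathbb{N}$, it runs in time
\[
  n\,\eps^{-1-1/t}\,\Lambda^{\Oh(t)}\;,\qquad\text{where }\Lambda:=\log_2(4nA/\eps)\;.
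\]
For a suitable~$t$, this is $(n/\eps)^{1+o(1)}$ whenever
$\log A=(n/\eps)^{o(1)}$, and thus almost meets the lower bound in
both parameters. A randomized variant takes time
$(n/\eps)\Lambda^{\Oh(1)}$. Section~\ref{sec:concl} describes the gap
that remains.

The second scheme shares its Fourier part with the randomized additive
estimator for a single threshold in~\cite{CMMZ}. That estimator already
combines smooth windows on dyadic scales, periodization, and the
expansion of an entire function, and we do not claim these ideas as
new. We replace the random period by moduli that are built from small
primes, a technique of Chan and Lewenstein~\cite{ChanLewenstein}; see
\cite{FJX,JPSX} for related derandomizations, including one for the
approximate convolution of two sets. We prove the versions that we
need.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model and Assumptions}

Our assumptions are those of~\cite{BHI}. The sizes~$a_i$ are positive
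integers, $d\in\mathbb{Z}^n$, $\delta\ge0$, and $0\le b^-\le b^+\le A$.
To exclude trivial cases, let $n\ge2$, $D>0$, and $0<\eps<1$. We write
$[k]:=\{1,\dots,k\}$. The \emph{profits} $\rbf_j:=\cbf_j/a_j$ are almost
surely nonzero and pairwise distinct. Apart from this, their
distributions are arbitrary. They are given by oracles for
\[
  F_j(\gamma):=\Prob(\rbf_j\le\gamma)\qquad\text{and}\qquad
  Q_j(p):=\inf\{\gamma\mid p\le F_j(\gamma)\}\;,
\]
which differ from the corresponding oracles for~$\cbf_j$ only by
scaling. For $0<p<1$, we have $Q_j(p)\le\gamma$ if and only if
$p\le F_j(\gamma)$.

Running times count oracle calls, comparisons, and arithmetic
operations. Rounding to integers is only used for indices and
parameters. In Section~\ref{sec:fast}, we also count an evaluation of
the complex exponential function as one operation.

\subsection{The Objective as a Distribution Function}

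The follower packs the items with positive profit in decreasing order of
profit. Let $S_i:=\sum_{j:\,\rbf_j>\rbf_i}a_j$. If $\rbf_i>0$, the
packed fraction of item~$i$ grows linearly from zero to one as $b$ runs
through $[S_i,S_i+a_i]$. In particular, $\hat f$ is continuous and is
linear between consecutive integers. If $V$ is uniform on~$[0,1]$ and
independent of everything else, then
\[
  \Ex\big(x^\cbf_i(b)\big)=\Prob(\rbf_i>0,\ S_i+a_iV\le b)\;.
\]
Given weights $w\in\mathbb{R}^n_{\ge0}$ with $\sum_iw_i\le1$, define a
measure~$\mu$ on~$[0,A]$ and its distribution function by
\begin{equation}\label{eq:mu}
  \mu(X):=\sum_{i=1}^n w_i\,\Prob(\rbf_i>0,\ S_i+a_iV\in X)\;,\qquad G(b):=\mu([0,b])\;.
\end{equation}
We denote the total mass of a measure~$\nu$ by~$\|\nu\|$. An
\emph{$\eps$-table} for~$w$ is a subdivision of~$[0,A]$ into closed
intervals, listed from left to right, together with one number per
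interval that differs from~$G$ by at most~$\eps$ on the entire
interval.

\begin{lemma}\label{lem:table}
  Given $(\eps/4)$-tables for the weights $w^+_i:=\max\{d_i,0\}/D$ and
  $w^-_i:=\max\{-d_i,0\}/D$, an $\eps D$-optimal capacity can be found
  in time linear in the size of the tables.
\end{lemma}

\begin{proof}
  With the corresponding functions $G^+$ and~$G^-$, we have
  $\hat f(b)=D\,(G^+(b)-G^-(b))-\delta b$. On each interval of the
  common refinement, the tables thus provide an affine function within
  $\eps D/2$ of~$\hat f$. Maximize each of these functions over the
  feasible part of its interval and return the best point found. The
  loss is at most twice~$\eps D/2$.
\end{proof}

\section{Hardness Results}\label{sec:hard}

\subsection{Exact Optimization}

The \#P-hardness proofs in~\cite{BHI} use concave objectives, so that
their difficulty lies in the evaluation of~$\hat f$. We show that the
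choice of the capacity adds an existential quantifier. We reduce from
E-MAJSAT, which is $\NPPP$-complete~\cite{LGM}: given a Boolean
formula~$\varphi(x,y)$, is there an $x\in\{0,1\}^k$ for which more than
half of all $y\in\{0,1\}^l$ satisfy~$\varphi$?

\begin{theorem}\label{thm:nppp}
  For rational data and a discrete or continuous componentwise uniform
  distribution of~$\cbf$, it is $\NPPP$-complete to decide whether the
  optimal value of~\eqref{SP} is at least a given number~$K$. Hardness
  holds even if $\delta=0$ and~$D=2$.
\end{theorem}

\begin{proof}
  For membership, guess an optimal capacity~$b$ among $b^-$, $b^+$, and
  the integers between them. In the discrete case, a scenario consists
  of one value per item. In the continuous case, cut the real line at
  zero and at the endpoints of the supports of all profits. A scenario
  then consists of one piece per item and a uniformly random
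  permutation that orders the items within each piece. In both cases,
  the probability and the payoff of a scenario are computable in
  polynomial time, with a common denominator of polynomial length. Up
  to a positive factor, $\hat f(b)-K$ is therefore a sum of
  exponentially many efficiently computable integers, and its sign can
  be decided in~PP.

  For hardness, write $\varphi$ as a circuit of NAND gates that uses
  every variable, where $l\ge1$. For a gate with inputs
  $\alpha,\beta$ and output~$\gamma$, introduce a new binary
  variable~$\sigma$ and the equation $\alpha+\beta+2\gamma+\sigma=3$.
  It forces the correct value of~$\gamma$ and determines~$\sigma$. Add
  an equation setting the output of the circuit to one. We obtain a
  linear system in variables $z\in\{0,1\}^m$ whose solutions correspond
  bijectively to the satisfying pairs~$(x,y)$; let $x$ form the first
  $k$ variables. All row sums are at most five. Reading the columns and
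  the right-hand side as numbers $W_1,\dots,W_m\ge1$ and~$T$ in base
  six, the system is thus equivalent to $\sum_jW_jz_j=T$. Set
  \[
    a_j:=2^kW_j+2^{j-1}\quad(j\le k)\;,\qquad a_j:=2^kW_j\quad(k<j\le m)\;.
  \]
  If $x$ is the binary expansion of $s\in\{0,\dots,2^k-1\}$, then the
  number of~$z$ with $\sum_{j\le m}a_jz_j=2^kT+s$ equals the number
  of~$y$ satisfying~$\varphi(x,y)$.

  These $m$ items have value zero for the leader. Add two items of size
  one with $d_{m+1}:=1$ and $d_{m+2}:=-1$, and set
  \[
    \delta:=0\;,\qquad [b^-,b^+]:=[2^kT+1,\,2^kT+2^k]\;,\qquad
    K:=2^{-m}\big(2^{l-1}+\tfrac12\big)\;.
  \]
  In the discrete case, let $\rbf_j$ be uniform on $\{j,m+4+j\}$ for
  $j\in[m]$, let $\rbf_{m+1}$ be uniform on $\{m+3,m+4\}$, and let
  $\rbf_{m+2}$ be uniform on $\{m+1,m+2\}$. The two new items are packed
  consecutively. The total size~$X$ of the items before them is
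  distributed as $\sum_ja_jz_j$ for uniform~$z$, and the leader receives
  \begin{equation}\label{eq:tent}
    \max\{0,\,1-|b-X-1|\}\;.
  \end{equation}
  Hence $\hat f(b)=\Prob(X=b-1)$ for integral~$b$. The optimal value is
  at least $K+2^{-m-1}$ for a yes-instance and at most $K-2^{-m-1}$
  otherwise.

  In the continuous case, set $\eta:=2^{-m-2}/m$. Let $\rbf_j$ be
  uniform on $[1,3]$ for $j\in[m]$, let $\rbf_{m+1}$ be uniform on
  $[2,2+\eta]$, and let $\rbf_{m+2}$ be uniform on $[2-\eta,2]$. The
  total size~$X$ of the items $j\in[m]$ with $\rbf_j>2$ is distributed
  as before. The leader's payoff always lies in~$[0,1]$, and it
  equals~\eqref{eq:tent} unless one of the first $m$ profits falls into
  $[2-\eta,2+\eta]$. Thus $\hat f$ changes by at most $m\eta=2^{-m-2}$,
  which does not affect the comparison with~$K$.
\end{proof}

By the gap in this proof, it is already $\NPPP$-hard to estimate the
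optimal value with an exponentially small additive error.

\subsection{Number of Oracle Calls}

The next bound is unconditional. It extends the classical adversary
argument for integrating a monotone function~\cite{Kiefer} to $n-1$
functions that all influence the objective.

\begin{theorem}\label{thm:lower}
  Let $\eps\le1/100$. Every deterministic algorithm that finds an
  $\eps D$-optimal capacity for all independent, absolutely continuous
  item values makes at least $(n-1)/(80\eps)$ oracle calls on some
  instance with unit sizes.
\end{theorem}

\begin{proof}
  Set $k:=n-1$, $d:=(0,\dots,0,1)$, and $[b^-,b^+]:=[0,1]$. Let
  $\cbf_n$ be uniform on $[k,k+1]$, and let the other values be uniform
  on $[1,k+1]$. Only the best item is packed, so
  \[
    \hat f(b)=b\,(P-\delta)\qquad\text{with}\qquad
    P:=\int_k^{k+1}\prod_{j=1}^kF_j(\gamma)\,d\gamma\;.
  \]
  Choose $\delta:=P$ and run the algorithm. Suppose it makes $q$ calls,
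  of which $q_j$ concern item~$j$. Each of the latter reveals one point
  $(\gamma,F_j(\gamma))$. Let $Z_j$ consist of $k$, $k+1$, and the
  revealed arguments~$\gamma$ between them. For $j\in[k]$, define
  \[
    F_j^\pm(\gamma):=F_j(\gamma)\pm\tfrac1{2k}\operatorname{dist}(\gamma,Z_j)
    \qquad\text{for }\gamma\in[k,k+1]\;,
  \]
  and $F_j^\pm:=F_j$ elsewhere. Since $F_j$ has slope~$1/k$, these
  distribution functions are continuous, piecewise linear, and strictly
  increasing on $[1,k+1]$. They agree with all oracle answers, so the
  algorithm returns the same capacity~$b$ for both perturbed instances.

  On $[k,k+1]$, all functions $F_j$ and~$F_j^\pm$ are at least $1-1/k$,
  so a product of $k-1$ of them is at least~$1/e$. As $Z_j$ leaves at
  most $q_j+1$ gaps, the integral of $\operatorname{dist}(\cdot,Z_j)$
  over $[k,k+1]$ is at least $1/(4(q_j+1))$. Exchanging the factors one
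  at a time, we see that the perturbed integrals~$P^\pm$ satisfy
  \[
    \pm(P^\pm-\delta)\ge\frac1{8ek}\sum_{j=1}^k\frac1{q_j+1}\ge\frac{k}{8e(q+k)}=:\Delta\;.
  \]
  The capacity~$b$ loses at least $(1-b)\Delta$ in one instance and at
  least $b\Delta$ in the other. Since $D=1$, we get $\eps\ge\Delta/2$,
  and hence $q\ge k/(16e\eps)-k\ge k/(80\eps)$.
\end{proof}

\section{Discretization of the Follower's Order}\label{sec:disc}

By Lemma~\ref{lem:table}, it remains to compute an $\eps$-table for
given weights~$w$. We fix these weights and a number $N=2^L$ with
$L\ge1$.

\subsection{Cells}

We first assign the items to $N$ ordered cells. A cell cannot simply be
an interval of profits, because large atoms have to be split.

\begin{lemma}\label{lem:cells}
  There are random variables $K_1,\dots,K_n\in[N]$ such that the pairs
  $(\rbf_j,K_j)$ are independent and
  \begin{enumerate}
  \item[(a)] almost surely, $K_j>K_i$ implies $\rbf_j>\rbf_i$;
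  \item[(b)] the probabilities $\pi_{jk}:=\Prob(K_j=k)$ satisfy
    $\sum_j(w_j+\frac1n)\pi_{jk}\le3/N$ for all $k\in[N]$.
  \end{enumerate}
  After $\Oh(nN)$ oracle calls and $\Oh(nN\log(nN))$ operations, the
  probabilities $\Prob(K_j\in I)$ and $\Prob(K_j\in I,\,\rbf_j>0)$ are
  available in constant time for every interval $I\subseteq[N]$.
\end{lemma}

\begin{proof}
  We may assume $\rbf_j=Q_j(U_j)$ with independent uniform variables
  $U_j\in(0,1)$. Set $m_j:=\lceil N(nw_j+1)\rceil$. Sort all pairs
  $(j,l)$ with $1\le l<m_j$ by the value $Q_j(l/m_j)$, breaking ties by
  increasing~$l$. The list has at most $2nN$ entries. For $0<k<N$,
  consider its first $2nk$ entries, or all entries if there are
  fewer. Let $\gamma_k$ be the value of the last of them, let $l_j(k)$
  count those belonging to item~$j$, and set
  \[
    u_j(k):=\min\{F_j(\gamma_k),\,(l_j(k)+1)/m_j\}\;.
  \]
  Further, let $u_j(0):=l_j(0):=0$, $u_j(N):=1$, and $l_j(N):=m_j-1$.
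  Then $u_j$ is nondecreasing, and we define $K_j$ by
  $u_j(K_j-1)<U_j\le u_j(K_j)$. Since $\rbf_j>0$ is equivalent to
  $U_j>F_j(0)$, the required probabilities are lengths of known
  intervals.

  Let $0<k<N$. If $U_j\le u_j(k)$, then $\rbf_j\le\gamma_k$. If
  $U_j>u_j(k)$, then either $U_j>F_j(\gamma_k)$, or
  $U_j>(l_j(k)+1)/m_j$ and the pair $(j,l_j(k)+1)$ comes later in the
  list. In both cases, $\rbf_j\ge\gamma_k$. As ties have probability
  zero, (a)~follows.

  For all~$k$, we have $l_j(k)\le m_ju_j(k)\le l_j(k)+1$. Therefore
  \[
    \sum_jm_j\pi_{jk}\le\sum_j\big(l_j(k)-l_j(k-1)+1\big)\le3n\;,
  \]
  and (b) follows from $m_j\ge nN(w_j+\frac1n)$.
\end{proof}

Let $Y_k:=\sum_{j:\,K_j>k}a_j$ for $0\le k\le N$. We define $\tilde\mu$
and~$\tilde G$ as in~\eqref{eq:mu}, with $Y_{K_i}$ in place of~$S_i$.
In other words, we pretend that each item is the first of its cell. By
(b), a cell contains a second item with probability at most $3n/N$. The
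following estimate avoids this factor~$n$, using that a fixed capacity
is exceeded only once along the follower's order. Let
$\kappa:=1+\lfloor\log_2A\rfloor$.

\begin{lemma}\label{lem:round}
  We have $0\le\tilde G(b)-G(b)\le12\kappa/N$ for all~$b$.
\end{lemma}

\begin{proof}
  Define $Y^i_k$ like~$Y_k$, but without item~$i$. If $K_i=k$, then
  $Y_k=Y_k^i\le S_i\le Y^i_{k-1}$ by Lemma~\ref{lem:cells}(a). Since
  $K_i$ is independent of $V$ and of all~$Y^i_k$, we obtain
  \[
    0\le\tilde G(b)-G(b)\le\sum_{i,k}w_i\pi_{ik}\cdot
    \frac1{a_i}\,\Ex\,\big|[Y^i_k,Y^i_{k-1})\cap[b-a_i,b]\big|\;,
  \]
  where $|\cdot|$ denotes length. Shift the interval
  $[Y^i_k,Y^i_{k-1})$ by~$a_i$ if $K_i>k$, and leave it unchanged
  otherwise. The result is always contained in $[Y_k,Y_{k-1})$. For
  $2^s\le a_i<2^{s+1}$, the factor after $w_i\pi_{ik}$ is thus at most
  \[
    H_{sk}:=2^{-s}\,\Ex\,\big|[Y_k,Y_{k-1})\cap[b-2^{s+1},b+2^{s+1}]\big|\;.
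  \]
  The intervals $[Y_k,Y_{k-1})$ are disjoint, so $\sum_kH_{sk}\le4$. By
  Lemma~\ref{lem:cells}(b), the error is at most
  $\sum_{s=0}^{\kappa-1}\sum_kH_{sk}\sum_iw_i\pi_{ik}\le12\kappa/N$.
\end{proof}

\subsection{Levels}

For $0\le\ell\le L$, divide $[N]$ into $2^\ell$ intervals of equal
length, the \emph{blocks} of level~$\ell$. Let $E_{i\ell}$ be the event
that the block of level~$\ell$ containing~$K_i$ contains no other~$K_j$,
and set
\[
  \mu_\ell(X):=\sum_{i=1}^nw_i\,\Prob(E_{i\ell},\ \rbf_i>0,\ Y_{K_i}+a_iV\in X)\;.
\]
Moreover, let $\mu_{L+1}:=\tilde\mu$ and
$\nu_\ell:=\mu_\ell-\mu_{\ell-1}$ for $\ell\in[L+1]$. Since $n\ge2$, we
have $\mu_0=0$ and hence $\tilde\mu=\nu_1+\dots+\nu_{L+1}$. We call a
measure \emph{elementary} if it has the form
\begin{equation}\label{eq:elem}
  X\mapsto\sum_{i=1}^n\omega_i\,\Prob\Big(a_iV+\sum_{j\ne i}a_jB_j\in X\Big)
\end{equation}
with $\omega_i\ge0$ and independent Bernoulli variables~$B_j$ with
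means~$p_j$.

\begin{lemma}\label{lem:levels}
  Each $\nu_\ell$ is nonnegative and has mass at most
  $\beta_\ell:=\min\{1,6n/2^\ell\}$. The measure $\mu-\mu_L$ is
  nonnegative and has mass at most $3n/N$. Each $\mu_\ell$ is a sum of
  at most $2^\ell$ elementary measures, whose parameters can be computed
  in time~$\Oh(n)$ each.
\end{lemma}

\begin{proof}
  The events $E_{i\ell}$ increase with~$\ell$, so $\nu_\ell\ge0$. By
  Lemma~\ref{lem:cells}(b), a block of level~$\ell$ contains at most
  $3n/2^\ell$ items in expectation. By independence, $E_{i\ell}$ thus
  fails with probability at most $3n/2^\ell$, which gives
  $\|\nu_\ell\|\le\|\tilde\mu-\mu_{\ell-1}\|\le\beta_\ell$. On $E_{iL}$,
  we have $S_i=Y_{K_i}$, which proves the claim on $\mu-\mu_L$.

  For $\ell\le L$, the part of~$\mu_\ell$ in which $K_i$ lies in a given
  block~$I$ is elementary with
  \[
    \omega_i=w_i\,\Prob(K_i\in I,\,\rbf_i>0)\prod_{j\ne i}\Prob(K_j\notin I)\;,
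    \qquad p_j=\Prob(K_j>\max I\mid K_j\notin I)\;,
  \]
  where $p_j:=0$ if the condition has probability zero. All products are
  obtained from prefix and suffix products. The part of~$\mu_{L+1}$ with
  $K_i=k$ is elementary with $\omega_i=w_i\Prob(K_i=k,\,\rbf_i>0)$ and
  $p_j=\Prob(K_j>k)$.
\end{proof}

\section{Additive Approximation Schemes}\label{sec:schemes}

\subsection{A Scheme Independent of the Item Sizes}

Our first scheme combines the levels with a dynamic program that keeps
only a few quantiles, as is usual in approximate knapsack
counting~\cite{GKMSVV}.

\begin{theorem}\label{thm:strong}
  For independent item values given by the two oracles, an
  $\eps D$-optimal capacity can be computed deterministically in time
  $\Oh(n^3\eps^{-1}\log^3(n/\eps))$.
\end{theorem}

\begin{proof}
  Let $N$ be the smallest power of two with $N\ge6n/\eps$. By
  Lemma~\ref{lem:levels}, it suffices to approximate the distribution
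  function of $\mu_L=\nu_1+\dots+\nu_L$ within~$\eps/2$. Fix
  $\ell\in[L]$, a block~$I$ of level~$\ell$, and the block
  $I'\supset I$ of level~$\ell-1$. Let $\nu_I$ be the part of~$\nu_\ell$
  with $K_i\in I$. It corresponds to the event that item~$i$ is
  profitable and alone in~$I$, while some other item lies in
  $I'\setminus I$.

  We scan the items and maintain four measures, indexed by two
  flags. The first flag records whether item~$i$ has been selected, and
  the second whether an item has been placed in $I'\setminus I$. We
  start with a unit mass at zero and both flags unset. Item~$j$ can be
  placed above or below~$I$, and inside or outside~$I'$. This
  multiplies the measure by the probability of the placement, and shifts
  it by~$a_j$ if the item is above~$I$. If the first flag is unset,
  item~$j$ can instead be selected. This multiplies the measure by
  $w_j\Prob(K_j\in I,\,\rbf_j>0)$ and convolves it with the uniform
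  distribution on~$[0,a_j]$. After $n$ steps, the measure with both
  flags set is~$\nu_I$.

  Now replace, after every step, each of the four measures by
  $T_\ell:=\lceil2nL\beta_\ell/\eps\rceil$ atoms of equal mass, located
  at its quantiles. This preserves its mass and changes its distribution
  function by at most a fraction $1/T_\ell$ of that mass. The remaining
  steps, if done exactly, convolve each of the four measures with a
  nonnegative measure and add the results, which have total
  mass~$\|\nu_I\|$. Each step hence contributes an error of at most
  $\|\nu_I\|/T_\ell$. The error over all steps, blocks, and levels is at
  most $\sum_\ell n\beta_\ell/T_\ell\le\eps/2$.

  Before rounding, each distribution function is piecewise linear with
  $\Oh(T_\ell)$ breakpoints and jumps, obtained by merging a constant
  number of sorted lists. A step thus takes time~$\Oh(T_\ell)$. As
  $\sum_\ell2^\ell T_\ell=\Oh(n^2L^2/\eps)$, all dynamic programs
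  together take time $\Oh(n^3L^2/\eps)$, and the final atoms can be
  sorted in time $\Oh(n^2L^3/\eps)$. Since $G$ is continuous, the
  resulting step function yields an $\eps$-table. It remains to apply
  Lemma~\ref{lem:table}.
\end{proof}

\subsection{A Scheme with Almost Linear Running Time}\label{sec:fast}

The dynamic program above loses a factor~$n$ for scanning the items and
another one for accumulating rounding errors. We avoid both by working
with Fourier transforms. We write $\ee(x):=\exp(2\pi\ii x)$ and
$\phi_\nu(\xi):=\int\ee(\xi x)\,d\nu(x)$.

\subsubsection{Fourier transforms of elementary measures}

The following lemma rests on the Poisson--Charlier expansion; see,
e.g.,~\cite{Roos}, and~\cite{CMMZ} for the algorithmic use of such an
expansion.

\begin{lemma}\label{lem:fourier}
  Let $\nu$ be elementary, $\theta>0$, and $M,J\in\mathbb{N}$. The
  values $\phi_\nu(k\theta)$ for all integers $|k|\le M$ can be computed
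  with error at most $13\cdot2^{-J/2}\|\nu\|$ in time
  $(n+M)(J+\log(n+M))^{\Oh(1)}$.
\end{lemma}

\begin{proof}
  As $\phi_\nu(0)=\sum_i\omega_i=\|\nu\|$ and
  $\phi_\nu(-\xi)=\overline{\phi_\nu(\xi)}$, we only consider
  $\xi=k\theta>0$. Let $(\bar a_j,\bar p_j):=(a_j,p_j)$ if
  $p_j\le\frac12$, and $(\bar a_j,\bar p_j):=(-a_j,1-p_j)$
  otherwise. Let $a_*$ be the total size of the items of the second
  kind. For these items, replace $B_j$ by $1-B_j$ in~\eqref{eq:elem},
  and also $V$ by $1-V$ in the $j$-th summand. With
  \[
    y_j:=\bar p_j\big(\ee(\xi\bar a_j)-1\big)\;,\qquad
    \rho_j:=\frac{\ee(\xi\bar a_j)-1}{2\pi\ii\,\xi\bar a_j}\;,
  \]
  we obtain $\phi_\nu(\xi)=\ee(\xi a_*)\Psi(1)$ for the entire function
  \[
    \Psi(\lambda):=\sum_{i=1}^n\omega_i\rho_i\,e^{(1-\lambda)y_i}
    \prod_{j\ne i}e^{(1-\lambda)y_j}(1+\lambda y_j)\;.
  \]
  We have $|\rho_j|\le1$, $|y_j|\le1$, and
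  $|y_j|^2=-2\bar p_j\Real y_j\le-\Real y_j$. Every complex~$u$
  satisfies $|1+u|^2\le\exp(2\Real u+|u|^2)$. For $|\lambda|\le\sqrt2$,
  it follows that
  \[
    \big|e^{(1-\lambda)y_j}(1+\lambda y_j)\big|\le\exp\big(\Real y_j+|y_j|^2\big)\le1\;,
    \qquad\big|e^{(1-\lambda)y_i}\big|\le e^{\sqrt2}<5\;,
  \]
  and so $|\Psi(\lambda)|\le5\|\nu\|$. By Cauchy's estimate, the $g$-th
  Taylor coefficient of~$\Psi$ at zero is at most $5\cdot2^{-g/2}\|\nu\|$
  in absolute value. The sum of the coefficients of degree at most~$J$
  thus approximates~$\Psi(1)$ with the claimed error.

  Let $\sigma_g:=\sum_jy_j^g$ and
  $\sigma_g':=\sum_j\omega_j\rho_jy_j^g$. Near zero,
  \[
    \Psi(\lambda)=e^{\sigma_1}\cdot\exp\Big(-\sum_{g\ge2}\frac{\sigma_g}{g}(-\lambda)^g\Big)
    \cdot\sum_{g\ge0}\sigma'_g(-\lambda)^g\;,
  \]
  so these coefficients are obtained from the values
  $\sigma_g,\sigma'_g$ with $g\le J$ in time~$\Oh(J^2)$. By the binomial
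  theorem, each of $\sigma_g$ and $\xi\sigma'_g$ has the form
  $\sum_m\alpha_mz_m^k$ with $\Oh(nJ)$ terms, where $\alpha_m$ and~$z_m$
  do not depend on~$k$. This sum is the coefficient of~$x^k$ in
  $\sum_m\alpha_m/(1-z_mx)$. Adding the fractions along a balanced tree
  and performing one power series division yields it for all $k\le M$ in
  time $\Oh((nJ+M)\log^2(nJ+M))$~\cite{GG}.
\end{proof}

\subsubsection{Smoothing and folding}

Fix $q\in\mathbb{N}$ and independent uniform variables
$V_1,V_2,\ldots\in[0,1]$. For an integer $s\ge0$, let $h_s:=2^{-s}A$.
Given a measure~$\nu$ on~$[0,A]$ and $m\in\mathbb{Z}$, define
\[
  C^\nu_s(m):=\int\Prob\big(x+h_s(V_1+\dots+V_q)\le mh_s\big)\,d\nu(x)\;,\qquad
  v^\nu_s(m):=C^\nu_s(m)-C^\nu_s(m-1)\;.
\]
If $\psi$ is the density of $V_1+\dots+V_{q+1}$, then
\begin{equation}\label{eq:spline}
  v^\nu_s(m)=\int\psi(m-x/h_s)\,d\nu(x)\;.
\end{equation}
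The sequence $v^\nu_s$ is nonnegative, vanishes outside $[2^s+q]$, and
sums to~$\|\nu\|$. It is too long to be computed, but we can compute
folded versions of it. The \emph{folding} of a sequence~$v$ modulo~$M$
is the table of the $M$ sums $v^{(M)}(m):=\sum_{l\in\mathbb{Z}}v(m+lM)$.

\begin{lemma}\label{lem:fold}
  For $\ell\in[L+1]$, $s\ge0$, and $M\in\mathbb{N}$, the folding of
  $v^{\nu_\ell}_s$ modulo~$M$ can be computed with error at
  most~$2^{-q}$ per entry in time $2^\ell(n+M)(q+\log(n+M))^{\Oh(1)}$.
\end{lemma}

\begin{proof}
  The Fourier transform of~$\psi$ is
  $\phi(\xi)=((\ee(\xi)-1)/(2\pi\ii\xi))^{q+1}$, so
  $|\phi(\xi)|\le\min\{1,(\pi|\xi|)^{-q-1}\}$. By~\eqref{eq:spline} and
  Poisson summation, entry~$m$ of the folding equals
  \[
    \frac1M\sum_{k\in\mathbb{Z}}\phi\Big(\frac kM\Big)\,
    \phi_{\nu_\ell}\Big(\frac k{h_sM}\Big)\,\ee\Big(-\frac{km}M\Big)\;.
  \]
  The terms with $|k|>M$ contribute at most
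  $\frac2M\int_M^\infty(M/(\pi k))^{q+1}dk\le2\pi^{-q-1}\le2^{-q-1}$.
  For the other terms, apply Lemma~\ref{lem:fourier} with $J:=2q+16$ to
  the elementary measures forming $\mu_\ell$ and~$\mu_{\ell-1}$. Their
  total mass is at most two, so this adds an error of at most
  $\frac{2M+1}M\cdot26\cdot2^{-q-8}\le2^{-q-1}$. A fast Fourier
  transform of length~$M$ evaluates the truncated sum for all~$m$, and
  we keep the real parts.
\end{proof}

\subsubsection{Recovery from foldings}

For a nonnegative sequence, folding can only increase an entry. We can
therefore recognize good moduli by comparing table entries, without
knowing the true values.

\begin{lemma}\label{lem:recover}
  Let $v\colon\mathbb{Z}\to\mathbb{R}_{\ge0}$ have sum at most
  $\beta\le1$. Let its support and a given nonempty set
  $S\subset\mathbb{Z}$ lie in an interval of length $R\ge2$. Let
  $0<\tau<1$, $t\in\mathbb{N}$, and $\Theta:=\log_2(4R/\tau)$. Suppose
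  that foldings of~$v$ can be requested with error at most $\tau/10$ per
  entry. Then all values $v(m)$ with $m\in S$ can be computed
  deterministically with error at most~$\tau$, using
  $\tau^{-1/t}\Theta^{\Oh(t)}$ foldings with moduli at most
  $(1+\beta/\tau)\Theta^{\Oh(t)}$ and $|S|\tau^{-1/t}\Theta^{\Oh(t)}$
  further operations.
\end{lemma}

\begin{proof}
  Set $\eta:=\tau/10$, $\varrho:=\lceil\log_2R\rceil$, and
  $B:=\max\{2,\lceil(2\beta/\tau)^{1/t}\rceil\}$. Let $\mathcal P$
  consist of the first $2\varrho B$ primes, which are at most
  $B\Theta^{\Oh(1)}$. For $m\in S$, consider the excess
  \[
    \Delta_M(m):=v^{(M)}(m)-v(m)=\sum_{l\ne0}v(m+lM)\ge0\;.
  \]
  Only terms with $|l|\le R$ contribute, and such an~$l$ has at most
  $\varrho$ prime divisors. Hence
  $\sum_{p\in\mathcal P}\Delta_{Mp}(m)\le\varrho\,\Delta_M(m)$, and so
  \begin{equation}\label{eq:markov}
    \Delta_{Mp}(m)\le\Delta_M(m)/B\qquad\text{for more than half of all }p\in\mathcal P\;.
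  \end{equation}

  We build a tree of depth~$t$. Each node holds a modulus~$M$ and a set
  $S'\subseteq S$, and the sets at each depth partition~$S$. At
  depth~$g$, we maintain
  \begin{equation}\label{eq:inv}
    \Delta_M(m)\le\beta B^{-g}+4\eta\qquad\text{for all }m\in S'\;.
  \end{equation}
  This holds at the root $(1,S)$. At a node $(M,S')$ of depth $g<t$,
  request the foldings modulo~$Mp$ for all $p\in\mathcal P$. For each
  $m\in S'$, sort the primes by the reported entry for~$m$, and call the
  lower half \emph{good for~$m$}. By~\eqref{eq:markov}, some prime~$p'$
  in the upper half has $\Delta_{Mp'}(m)\le\Delta_M(m)/B$. Since
  $B\ge2$, every good prime~$p$ thus satisfies
  \[
    \Delta_{Mp}(m)\le\Delta_M(m)/B+2\eta\le\beta B^{-g-1}+4\eta\;.
  \]
  By averaging, some prime~$p$ is good for at least half of~$S'$. Move
  these elements to a child with modulus~$Mp$, and repeat with the
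  remaining elements. This preserves~\eqref{eq:inv} and creates at most
  $1+\log_2|S|=\Oh(\Theta)$ children. At depth~$t$, return the reported
  entries. Their error is at most $\beta B^{-t}+5\eta\le\tau$.

  The tree has $\Theta^{\Oh(t)}$ nodes. Each of them requests at most
  $|\mathcal P|\le\tau^{-1/t}\Theta^{\Oh(1)}$ foldings and performs
  $|S'||\mathcal P|\Theta^{\Oh(1)}$ further operations. All moduli are
  at most $B^t\Theta^{\Oh(t)}$, and $B^t\le2^t(1+2\beta/\tau)$.
\end{proof}

\subsubsection{The algorithm}

We now subdivide $[0,A]$ by bisection, and stop wherever little mass is
left. This tells us which entries have to be recovered.

\begin{theorem}\label{thm:main}
  For independent item values given by the two oracles and for every
  $t\in\mathbb{N}$, an $\eps D$-optimal capacity for~\eqref{SP} can be
  computed deterministically with $\Oh(n\eps^{-1}\log A)$ oracle calls
  in time
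  \[
    n\,\eps^{-1-1/t}\,\Lambda^{\Oh(t)}\;,\qquad\Lambda=\log_2(4nA/\eps)\;,
  \]
  where all hidden constants are absolute. A randomized algorithm finds
  such a capacity with probability at least~$2/3$ in time
  $(n/\eps)\Lambda^{\Oh(1)}$.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:table}, it suffices to compute an $\eps$-table. Let
  $N$ be the smallest power of two with $N\ge24\kappa/\eps$. The only
  oracle calls are the $\Oh(nN)$ calls of Lemma~\ref{lem:cells}. By
  Lemma~\ref{lem:round}, it suffices to approximate~$\tilde G$
  within~$\eps/2$. Set
  \[
    \Gamma:=1+\Big\lceil\log_2\frac{8(q+1)A}\eps\Big\rceil\;,\qquad
    \tau:=\frac\eps{16(q+1)\Gamma}\;,
  \]
  where $q$ is the smallest positive integer for which
  $2^{-q}\le\tau/(10(L+1))$. Then $q$, $\Gamma$, and~$L$ are
  $\Oh(\Lambda)$. We abbreviate $C_s:=C_s^{\tilde\mu}$ and
  $v_s:=v_s^{\tilde\mu}=\sum_\ell v_s^{\nu_\ell}$.

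  We grow a binary tree, one depth at a time. A node $(s,m)$ represents
  the interval $[(m-1)h_s,mh_s]$. The root is $(0,1)$, and the possible
  children of $(s,m)$ are $(s+1,2m-1)$ and $(s+1,2m)$. At depth~$s$, let
  $S$ contain all integers within distance~$q$ of the index~$m$ of some
  node. We estimate~$v_s$ on~$S$ with error at most~$\tau$, by applying
  Lemma~\ref{lem:recover} to each $v_s^{\nu_\ell}$ with tolerance
  $\tau/(L+1)$, $\beta=\beta_\ell$, and $R=2^s+2q$. The foldings are
  supplied by Lemma~\ref{lem:fold}. This gives, for each node, an
  estimate of
  \[
    u_s(m):=C_s(m+q)-C_s(m-1)=\sum_{k=0}^qv_s(m+k)
  \]
  with error at most $(q+1)\tau\le\eps/16$. The node becomes a leaf if
  the estimate is at most~$\eps/4$, and it gets both children otherwise.

  We first bound the size of the tree. The density of~$\tilde\mu$ is at
  most $\sum_iw_i/a_i\le1$, so $v_s\le h_s$ by~\eqref{eq:spline}. At
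  depth $\Gamma-1$, we thus have $u_s\le\eps/8$, and all nodes are
  leaves. Every inner node has $u_s(m)>\eps/8$, while
  $\sum_mu_s(m)\le q+1$. Hence each depth has $\Oh(q/\eps)$ nodes, and
  $|S|=\Oh(q^2/\eps)$.

  Next, we estimate $C_s(m)$ at all nodes. At the root,
  $C_0(1)=v_0(1)$. The variable $2(V_1+\dots+V_q)$ is distributed as
  $V_1+\dots+V_q+Z$, where $Z$ is independent and binomial with
  parameters $q$ and~$\frac12$. Therefore $C_s(m)=\Ex\,C_{s+1}(2m-Z)$,
  which gives
  \begin{align*}
    C_{s+1}(2m)&=C_s(m)+\sum_{k=0}^{q-1}\Prob(Z>k)\,v_{s+1}(2m-k)\;,\\
    C_{s+1}(2m-1)&=C_{s+1}(2m)-v_{s+1}(2m)\;.
  \end{align*}
  Each depth adds an error of at most $(q+1)\tau$, so all estimates are
  within~$\eps/16$. Now let $b$ lie in the interval of a leaf $(s,m)$.
  Since $\tilde G((m'-q)h_s)\le C_s(m')\le\tilde G(m'h_s)$ for all~$m'$,
  both $\tilde G(b)$ and $C_s(m)$ lie between $C_s(m-1)$ and
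  $C_s(m+q)$. They thus differ by at most $u_s(m)\le5\eps/16$. So the
  estimate of~$C_s(m)$ is within $3\eps/8$ of~$\tilde G(b)$, and the
  leaves form an $\eps$-table.

  Lemma~\ref{lem:recover} is applied $\Oh(\Lambda^2)$ times, always with
  $\Theta=\Oh(\Lambda)$. At level~$\ell$, it requests
  $\eps^{-1/t}\Lambda^{\Oh(t)}$ foldings. As $\beta_\ell\le6n/2^\ell$,
  their moduli satisfy $M\le(1+n/(2^\ell\eps))\Lambda^{\Oh(t)}$. By
  Lemma~\ref{lem:fold}, each folding takes time
  \[
    2^\ell(n+M)\Lambda^{\Oh(t)}\le(nN+n/\eps)\Lambda^{\Oh(t)}=(n/\eps)\Lambda^{\Oh(t)}\;.
  \]
  All other work takes time $(n/\eps+\eps^{-1-1/t})\Lambda^{\Oh(t)}$.
  This proves the deterministic bound.

  For the randomized variant, take $t=1$ in the proof of
  Lemma~\ref{lem:recover}. Instead of building the tree of moduli, draw
  $\Oh(\Lambda)$ independent random primes from~$\mathcal P$, and return
  the smallest reported entry for each $m\in S$. By~\eqref{eq:markov}
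  with $M=1$, this is within the tolerance except with probability
  $2^{-c\Lambda}$, where the constant~$c$ can be chosen freely. A union
  bound over the $\Lambda^{\Oh(1)}/\eps$ recovered entries gives the
  success probability. We abort if the bisection tree exceeds the size
  bounds above. Each application now needs only $\Oh(\Lambda)$ foldings,
  which yields the claimed running time.
\end{proof}

For $t=\lceil(\log(1/\eps)/\log\Lambda)^{1/2}\rceil$, the deterministic
running time becomes
\begin{equation}\label{eq:final}
  \frac n\eps\cdot\Lambda^{\Oh(1)}\cdot2^{\Oh\left(\sqrt{\log(1/\eps)\log\Lambda}\right)}\;.
\end{equation}

\section{Conclusion}\label{sec:concl}

With independent item values, the stochastic bilevel continuous knapsack
problem admits additive approximation schemes that are not
pseudo-polynomial in the sizes: one depends on~$A$ only through
$\log A$, and the other does not depend on it at all. By
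Theorems~\ref{thm:lower} and~\ref{thm:main}, the deterministic
complexity of finding an $\eps D$-optimal capacity in the oracle model
is $(n/\eps)^{1+o(1)}$, provided that $\log A=(n/\eps)^{o(1)}$. The
number of oracle calls is optimal up to a factor $\Oh(\log A)$. The
exact problem with uniform distributions is $\NPPP$-complete.

We have not matched the lower bound exactly. The last factor
in~\eqref{eq:final} stems from the deterministic search for moduli in
Lemma~\ref{lem:recover}, and we do not know whether it can be made
polylogarithmic without randomization. Our lower bound only covers
deterministic algorithms, so the best randomized dependence on~$\eps$ is
open as well. Finally, all running times count arithmetic operations;
we have not analyzed the Fourier scheme in finite precision.

\end{document}
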